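\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
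\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}\newcommand{\bK}{\mathbb K}\newcommand{\bW}{\mathbb W}
\newcommand{\rQ}{\mathrm Q}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Coll}{Coll}\DeclareMathOperator{\Opd}{Opd}
\DeclareMathOperator{\Arr}{Arr}\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\col}{col}\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lCat}{\widehat{\mathcal C\mathit{at}}}
\newcommand{\IlCat}{\widehat{\mathbb C\mathrm{at}}}
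\newcommand{\Op}{\mathcal O\mathit p}\newcommand{\vOp}{\mathit v\mathcal O\mathit p}
\newcommand{\cOpd}{\Opd^{\mathrm{cpl}}}
\newcommand{\FunV}{\Fun^{\mathrm L,\otimes}_{\cV}}
\newcommand{\EndV}{\End^{\mathrm L,\otimes}_{\cV}}
\newcommand{\PShO}{\PSh^{\otimes}_{\cV}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\DF}{\Delta_{\mathbb F}}
\newcommand{\ux}{\underline{x}}\newcommand{\uy}{\underline{y}}

\title{Marked algebras and the uniqueness of enriched \texorpdfstring{$\infty$}{infinity}-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every presentably symmetric monoidal $\infty$-category $\cV$, the $\cV$-enriched $\infty$-operads of Chu and Haugseng, with arbitrary spaces of colors, are equivalent to Zetto's marked $\cV$-algebras. Such a comparison was known for enrichment in spaces and for a single color. Our equivalence matches the two composition products and the two notions of algebra, and it restricts to an equivalence of $(\infty,2)$-categories between complete and univalent operads.

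We also show that the comparison is unique: the space of equivalences that are natural in $\cV$ is contractible. The main tool is a Yoneda lemma for $(\infty,2)$-categories with cotensors which only requires naturality in $1$-morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an enriched operad, the operations with given inputs and output form an object of a symmetric monoidal category $\cV$. When $\cV$ is an $\infty$-category, such as spectra or a derived category, there are two established ways to make their composition coherent. The first, due to Chu and Haugseng \cite{CH}, indexes composites by forests. The second defines an operad as a monad on a free presentably symmetric monoidal $\cV$-linear $\infty$-category. It goes back to Baez and Dolan \cite{BD}, Carboni and Trimble, and was developed for $\infty$-categories by Brantner \cite{Bra} with one color and by Zetto \cite{Zet} in general.

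The two approaches have different strengths. The dendroidal description and the rectification to strict operads are theorems about the first, while the second is the one commonly used for Koszul duality. They have been compared when $\cV$ is the $\infty$-category $\cS$ of spaces \cite{Zet} and when there is one color \cite{Ara}. We remove both restrictions, and show that there is only one natural comparison.

\subsection{Marked algebras}

Fix $\cV\in\CAlg(\Pr)$, and let $FX:=\Fun(\Sym X,\cV)$ be the free presentably symmetric monoidal $\cV$-algebra on a space $X$. A functor $X\to\cM$ into a presentably symmetric monoidal $\cV$-algebra is a \emph{marked $\cV$-algebra} if the right adjoint of its extension $FX\to\cM$ is conservative, colimit-preserving, $\cV$-linear and strong symmetric monoidal. The main theorem of \cite{Zet} identifies marked algebras with monads on $FX$ having the last three properties. As $X$ varies they form an $\infty$-category $\vOp(\cV)$. It contains the full subcategory $\Op(\cV)$ of \emph{univalent} marked algebras, for which $X\to\cM^\simeq$ is a monomorphism.

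On the other side, write $\Opd(\cV)$ for the $\infty$-category of Chu--Haugseng operads, and $\cOpd(\cV)$ for the complete ones. Algebras over them were defined in \cite{HauAlg}.

\begin{introtheorem}[Theorem \ref{thm:main}, Corollary \ref{cor:univalent}]\label{intro:main}
For $\cO\in\Opd(\cV)$, the functor $\cM\mapsto\Alg_\cO(\cM)$ is corepresented by a presentably symmetric monoidal $\cV$-algebra $\PShO(\cO)$. Sending $\cO$ to its universal algebra $\col\cO\to\PShO(\cO)$ defines an equivalence
\[ R:\Opd(\cV)\xrightarrow{\ \simeq\ }\vOp(\cV). \]
It preserves spaces of colors and objects of operations, is natural in $\cV$, and restricts to an equivalence $\cOpd(\cV)\simeq\Op(\cV)$.
\end{introtheorem}

Thus the classification by marked algebras \cite[Thm.~1.1]{Zet} holds for the operads of Chu and Haugseng. For $\cV=\cS$ these are Barwick's Segal operads, which are equivalent to Lurie's $\infty$-operads \cite{Bar}. So Theorem \ref{intro:main} also extends the comparison \cite[Thm.~1.3]{Zet} from spaces to every enrichment.

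\subsection{Composition products}

Haugseng \cite{HauSeq} describes the operads with colors $X$ as algebras for a composition product $\odot$ on $\Coll_X(\cV):=\Fun(\Sym X\times X,\cV)$, which he builds from forests. The same $\infty$-category has a second monoidal structure, since it consists of the endomorphisms of $FX$.

\begin{introtheorem}[Theorem \ref{thm:monoidal}]\label{intro:monoidal}
For every space $X$ there is an equivalence of monoidal $\infty$-categories
\[ (\Coll_X(\cV),\odot)\simeq\EndV(FX), \]
natural in $\cV$ and compatible with the actions of both sides on $\Fun(X,\cM)$ for all $\cV$-algebras $\cM$.
\end{introtheorem}

The proof does not match coherences by hand. Both sides act on the functor $\cM\mapsto\Fun(X,\cM)$, and we show that both actions are universal. The obstacle is that Haugseng's action is only given as natural in the $1$-morphisms $\cM\to\cN$, whereas the $2$-categorical Yoneda lemma also asks for naturality in $2$-morphisms. We show that this extra naturality is automatic in the presence of cotensors (Corollary \ref{cor:yoneda}).

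\subsection{Categories of algebras}

Chu and Haugseng define an $\infty$-category of maps between two operads as the adjoint of a tensoring $\cO\otimes[n]$. For marked algebras there is an evident candidate, formed by functors and monoidal transformations. These agree as well.

\begin{introtheorem}[Theorems \ref{thm:tensor} and \ref{thm:twocat}]\label{intro:twocat}
There is an equivalence
\[ \Alg_{\cO\otimes[n]}(\cM)\simeq\Fun([n],\Alg_\cO(\cM)), \]
natural in $\cO$, $[n]$ and $\cM$. The equivalence $\cOpd(\cV)\simeq\Op(\cV)$ extends to an equivalence of $(\infty,2)$-categories, where maps from $\cO$ to $\cP$ correspond to the full subcategory of $\FunV(\PShO(\cO),\PShO(\cP))$ on the functors preserving marked objects.
\end{introtheorem}

In particular, $\Alg_\cO(\cV)$ is the $\infty$-category of maps from $\cO$ to the self-enrichment $\overline{\cV}$ of $\cV$ (Corollary \ref{cor:self}). This was proved on underlying $\infty$-groupoids in \cite[Thm.~5.12]{HauAlg}, where an earlier arXiv version records the upgrade to $\infty$-categories as open.

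\subsection{Uniqueness}

Once two models are known to be equivalent, one would like to know that the choice of equivalence does not matter.

\begin{introtheorem}[Theorems \ref{thm:unique} and \ref{thm:uniquecpl}]\label{intro:unique}
The space of equivalences $\Opd(-)\simeq\vOp(-)$ of functors on $\CAlg(\Pr)$ is contractible. So is the space of equivalences $\cOpd(-)\simeq\Op(-)$.
\end{introtheorem}

No compatibility with colors, operations or algebras is assumed here. It follows from naturality in $\cV$.

\subsection{Organization of the paper}

Section \ref{sec:operads} states the results about the two models that we use. In Section \ref{sec:products} we compare the composition products for a fixed space of colors, and in Section \ref{sec:comparison} we let the colors vary. Section \ref{sec:algebras} treats the $(\infty,2)$-categorical structure and Section \ref{sec:unique} proves uniqueness. Appendix \ref{sec:appendix}, which is independent of the rest, contains the Yoneda lemma used throughout.

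\subsection{Relation to other work}

The closest results are those of Zetto \cite{Zet}, on which we build, and of Arakawa \cite{Ara}. Arakawa proves the monoidal equivalence of Theorem \ref{intro:monoidal} for $X=*$, by a different method that passes through symmetric monoidal model categories. Blans and Blom \cite{BB} compare Brantner's product with another composition product in the stable setting. For enrichment in spaces, operads were described as analytic monads in \cite{GHK}, and Ara, Groth and Guti\'errez \cite{AGG} showed that the $\infty$-category of $\infty$-operads has a contractible space of automorphisms. Theorem \ref{intro:unique} is an enriched analogue of their result.

Our use of endomorphism operads in Section \ref{sec:comparison} follows \cite[\S5]{HauAlg}, which in turn follows Hinich \cite{Hin}. The full faithfulness of the squares functor is known, even for $(\infty,2)$-categories \cite{Abe,Lou}; we include a short proof of the case we need. A related promotion of $1$-natural to $2$-natural transformations appears in \cite{Len}. Haugseng has recently proposed a further model of enriched operads \cite{HauNew}, which we do not treat.

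\subsection{Notation and Conventions}

\begin{itemize}
\item From now on, categories are $\infty$-categories and $2$-categories are $(\infty,2)$-categories. We write $\cC^\simeq$ for the core of $\cC$ and $\PSh(\cC)$ for its presheaves. The category and the $2$-category of large categories are $\lCat$ and $\IlCat$.
\item We put $\cK:=\CAlg(\Pr)$ and $\cK_\cV:=\cK_{\cV/}$; both are objects of $\lCat$. The latter underlies a $2$-category $\bK_\cV$, whose hom-categories $\FunV(\cM,\cN)$ consist of colimit-preserving $\cV$-linear symmetric monoidal functors \cite[App.~A]{Zet}.
\item For $\cM\in\cK_\cV$, we give $\cM^{[n]}:=\Fun([n],\cM)$ the pointwise structure, and write $\iHom_\cM$ for the $\cV$-valued hom.
\item We put $\Sym X:=\coprod_n X^n_{h\Sigma_n}$. The symmetric monoidal extension of $A:X\to\cM$ is written $A(\ux)=A(x_1)\otimes\dots\otimes A(x_n)$. The canonical functor $X\to FX$ is called $\iota$.
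\item For $U,U':\cA\to\lCat$, the category $\Nat(U,U')$ is defined by $\Map(K,\Nat(U,U'))\simeq\Map(U,\Fun(K,U'(-)))$. Here $\cA$ is always a $1$-category.
\end{itemize}

\section{Enriched operads}\label{sec:operads}

We collect what we need about the two models. Nothing in this section is new.

\begin{reminder}[Marked algebras]
The following statements are from \cite{Zet}.
\begin{enumerate}[(Z1)]
\item (Prop.~A.26, Cor.~A.38.) The object $\cM^{[n]}$ is a cotensor in $\bK_\cV$. Restriction along $\iota$ is an equivalence $\FunV(FX,\cM)\simeq\Fun(X,\cM)$.
\item (Thm.~A.35.) For a monad $T$ on $FX$ in $\bK_\cV$, the Eilenberg--Moore category $\PShO(T):=\LMod_T(FX)$ lies in $\cK_\cV$ and is also a Kleisli object. That is, if $L\dashv G$ is the free--forgetful adjunction and $T=GL$ acts on $L$ through the counit, then restriction along $L$ gives
\[ \FunV(\PShO(T),\cM)\simeq\RMod_T\bigl(\FunV(FX,\cM)\bigr). \]
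\item (Prop.~4.1, Thm.~4.6, Def.~4.21, Constr.~4.25.) The marked algebras with colors $X$ are exactly the functors $L\iota:X\to\PShO(T)$. The category $\vOp(\cV)$ is the full subcategory of $\cS\times_{\cK_\cV}\Arr(\cK_\cV)$ on their extensions $FX\to\cM$. It is functorial in $\cV$ by extension of scalars, and
\begin{equation}\label{eq:maps}
\Map\bigl((X\to\cM),(Y\to\cN)\bigr)\simeq\Map(X,Y)\times_{\Map(X,\cN^\simeq)}\Map_{\cK_\cV}(\cM,\cN).
\end{equation}
\item (Thm.~5.21, Rem.~5.23.) The univalent marked algebras are the objects local for $(*\sqcup *\to F{*})\to(*\to F{*})$. The localization $u:\vOp(\cV)\to\Op(\cV)$ replaces $X$ by its image in $\cM^\simeq$. It identifies $\vOp(\cV)$ with the category of pairs of an object $\cP\in\Op(\cV)$ and a $\pi_0$-surjection $X\to\col\cP$.
\end{enumerate}
\end{reminder}

\begin{reminder}[Chu--Haugseng operads]
Let $\DF\to\Delta$ be Barwick's category of level forests, whose objects over $[n]$ are strings $\mathbf a_0\to\dots\to\mathbf a_n$ of finite sets. Taking vertices gives a functor $\DF^\op\to\Fin_*$. Let $\Delta^\op_{\mathbb F,X}\to\DF^\op$ be the left fibration classified by $I\mapsto X^{E(I)}$, where $E(I)$ is the set of edges. Then $\Opd_X(\cV)$ is the category of functors $\Delta^\op_{\mathbb F,X}\to\cV^\otimes$ over $\Fin_*$ that preserve inert maps, and $\col:\Opd(\cV)\to\cS$ is the associated cartesian fibration. We write $\cO(\ux;z)\in\cV$ for the objects of operations. The following statements are from \cite{CH}.
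\begin{enumerate}[(C1)]
\item (\S\S2.3--2.6.) Let $p:\DF^\cV\to\Delta$ be the cartesian fibration of forests with vertices labelled by objects of $\cV$. The category $\Opd(\cV)$ is presentable, and is the localization of presheaves on $\DF^\cV$ given by the continuous Segal presheaves. A labelled forest $I$ thus generates an operad $\langle I\rangle$, which is the colimit of its corollas glued along its edges. The edge $\eta$ corepresents $\col$. A map from the corolla $C_k(v)$ to $\cP$ consists of colors $y_0,\dots,y_k$ and a map $v\to\cP(y_1,\dots,y_k;y_0)$.
\item (\S2.8.) The action $\cO\times p^*K$ of simplicial spaces on presheaves descends to a tensoring $\cO\otimes K$ of $\Opd(\cV)$ over Segal spaces, which preserves colimits in each variable.
\item (\S3.) An operad is complete if it is local for $\pi^*\eta\to\eta$, the cartesian lift of $\pi:*\sqcup *\to *$. The tensoring descends to $\cOpd(\cV)$. This makes $\cOpd(\cV)$ a $2$-category with cotensors, whose hom-categories have nerves $[n]\mapsto\Map(\cO\otimes[n],\cP)$.
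\item (\S4, \S5.1.) For sets $S$ there is an equivalence $\Opd_S(\cV)\simeq\Alg_{\rQ_S}(\cV)$, where $\rQ_S$ is the classical operad for $S$-colored operads. It is given by restrictions along functors between indexing categories, and is natural in $S$ and $\cV$.
\end{enumerate}
The functor $\col$ has a right adjoint, given by the terminal objects of its fibers. Hence it preserves colimits, and the localization in (C1) does not change the value of a presheaf on the edge. In particular $\col(\cO\otimes[n])\simeq\col\cO\times\{0,\dots,n\}$. The corollas generate $\Opd(\cV)$ under colimits, since together with $\eta$ they detect equivalences, and $\eta$ is a retract of $C_1(1_\cV)$.
\end{reminder}

\begin{reminder}[Collections and algebras]
The following statements are \cite[Cor.~4.2.8]{HauSeq} and \cite[\S\S2--3]{HauAlg}. Let $\cM\in\cK$.
\begin{enumerate}[(H1)]
\item There is a monoidal structure $\odot$ on $\Coll_X(\cM)=\Fun(\Sym X\times X,\cM)$ with $\Alg(\Coll_X(\cM))\simeq\Opd_X(\cM)$. Restriction $f^*$ along a map of spaces is lax monoidal, and induces the cartesian transport of $\Opd(\cM)\to\cS$.
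\item The collections concentrated in arity $0$ form a right $\Coll_X(\cM)$-module $\Fun(X,\cM)$, with action functor
\begin{equation}\label{eq:action}
(A\odot\Phi)(z)\simeq\colim_{\ux\in\Sym X}A(\ux)\otimes\Phi(\ux;z).
\end{equation}
Restriction is a lax map of modules, through the map of colimits induced by $\Sym f$. An \emph{algebra} over $\cO\in\Opd_X(\cM)$ is a right $\cO$-module in $\Fun(X,\cM)$. Pairs $(\cO,A)$ of an operad and an algebra form a cartesian fibration $\Mod(\cM)\to\cS$, with transport $f^*$.
\item All of this is functorial in $\cM\in\cK$ by postcomposition, which is strong monoidal and compatible with \eqref{eq:action}.
\end{enumerate}
The functoriality in (H3) is coherent, because $\Coll_X(\cM)$ is characterized by a universal property: its algebras over a non-symmetric operad $\mathrm O$ are the functors $\mathrm O\times_{\Delta^\op}\Delta^\op_{\mathbb F,X}\to\cM^\otimes$ over $\Fin_*$ that preserve inert maps.

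For $\cO\in\Opd_X(\cV)$ and $\cM\in\cK_\cV$ we put $\Alg_\cO(\cM):=\RMod_\cO(\Fun(X,\cM))$, where $\Coll_X(\cV)$ acts through $\Coll_X(\cM)$. By \eqref{eq:action}, an algebra has \emph{structure maps} $A(\ux)\otimes\cO(\ux;z)\to A(z)$.
\end{reminder}

\section{Composition products}\label{sec:products}

We fix a space $X$ and show that both composition products solve the same universal problem.

\begin{constr}
Let $U_X:\cK\to\lCat$ be the functor $\cM\mapsto\Fun(X,\cM)$. Since $\Fun(\cK,\lCat)$ is cartesian closed, it contains a universal algebra $\cE_X$ acting on $U_X$ from the right \cite[\S4.7.1]{HA}. Its value at $\cV$ is
\[ \cE_X(\cV)\simeq\Nat(U_X|_{\cK_\cV},U_X|_{\cK_\cV}), \]
the universal monoidal category acting from the right on $U_X|_{\cK_\cV}$. Applying a transformation to $\iota\in U_X(FX)$ defines a functor $\mathrm{ev}:\cE_X(\cV)\to\Fun(X,FX)$.
\end{constr}

\begin{prop}\label{prop:ev}
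The functor $\mathrm{ev}$ is an equivalence. The action by precomposition induces a monoidal equivalence $\EndV(FX)\to\cE_X(\cV)$.
\end{prop}
\begin{proof}
By (Z1), $\bK_\cV$ has cotensors and $U_X|_{\cK_\cV}\simeq\FunV(FX,-)$, with $\iota$ corresponding to the identity. So the first claim is Corollary \ref{cor:yoneda}. The composite of $\EndV(FX)\to\cE_X(\cV)$ with $\mathrm{ev}$ is restriction along $\iota$, which is an equivalence by (Z1).
\end{proof}

Under this equivalence, the transition functors of $\cE_X$ are given by extension of scalars, since the latter is $2$-adjoint to the restriction $\bK_\cW\to\bK_\cV$ \cite[Prop.~A.39]{Zet}.

\begin{theorem}\label{thm:monoidal}
Haugseng's action induces an equivalence $\Coll_X(-)\to\cE_X$ of functors $\cK\to\Alg(\lCat)$. Consequently there are monoidal equivalences
\[ \Coll_X(\cV)\simeq\cE_X(\cV)\simeq\EndV(FX), \]
compatible with the right actions on $U_X|_{\cK_\cV}$. The composite is the canonical equivalence on underlying categories.
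\end{theorem}
\begin{proof}
By (H2) and (H3), $\Coll_X(-)$ is an algebra in $\Fun(\cK,\lCat)$ acting on $U_X$. This gives the map. By Proposition \ref{prop:ev}, it suffices to show for each $\cV$ that the functor
\[ \Coll_X(\cV)\to\Fun(X,FX),\qquad\Phi\mapsto\iota\odot\Phi \]
is an equivalence. The symmetric monoidal extension of $\iota$ is the Yoneda functor $\ux\mapsto\Map_{\Sym X}(-,\ux)\otimes 1_\cV$. Hence \eqref{eq:action} gives
\[ (\iota\odot\Phi)(z)(\uy)\simeq\colim_{\ux\in\Sym X}\Map_{\Sym X}(\uy,\ux)\otimes\Phi(\ux;z)\simeq\Phi(\uy;z), \]
naturally in $\Phi$, $z$ and $\uy$. So the functor is the currying equivalence.
\end{proof}

\begin{cor}\label{cor:corep}
Operads $\cO\in\Opd_X(\cV)$ correspond to monads $T$ on $FX$ in $\bK_\cV$. Writing $\PShO(\cO):=\PShO(T)$, we have
\[ \Alg_\cO(\cM)\simeq\FunV(\PShO(\cO),\cM) \]
over $\Fun(X,\cM)$, naturally in $\cM\in\cK_\cV$. The universal algebra has underlying functor $L\iota$.
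\end{cor}
\begin{proof}
Pass to algebras and modules in Theorem \ref{thm:monoidal}, and apply (H1) and (Z2).
\end{proof}

\section{Comparison and univalence}\label{sec:comparison}

A map of spaces $X\to Y$ only induces a lax monoidal functor on collections. To let the colors vary, we therefore construct the comparison from the functor of algebras, where these lax structures have already been assembled.

\begin{constr}\label{con:R}
The projection $q:\Mod(\cM)\to\Opd(\cM)$ preserves cartesian morphisms over $\cS$. On each fiber over $\cS$ it is a cartesian fibration, whose cartesian morphisms are those that are invertible on underlying functors \cite[Cor.~4.2.3.2]{HA}. The transport functors $f^*$ preserve such morphisms. Hence $q$ is a cartesian fibration, and a morphism $(\cO,A)\to(\cP,B)$ over $f$ is $q$-cartesian if and only if $A\to f^*B$ is invertible. Keeping only these morphisms, we get a map
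\[ \Mod(\cM)^{\mathrm{cart}}\to\Opd(\cM)\times_\cS\cS_{/\cM^\simeq} \]
of right fibrations over $\Opd(\cM)$, natural in $\cM\in\cK$.

Now take opposites and unstraighten over $\cK$. A map of cocartesian fibrations that preserves cocartesian morphisms and is fiberwise a left fibration is itself a left fibration. So we obtain a map of left fibrations over the unstraightening $\cH\to\cK$ of $\Opd(-)^\op$. By \cite[\S7]{GHN}, $\cH$ is the coend of the categories $\Opd(\cV)^\op\times\cK_\cV$. Our map therefore amounts to functors
\[ \Opd(\cV)^\op\to\Arr(\Fun(\cK_\cV,\widehat\cS)),\qquad\cO\mapsto\bigl(\Alg_\cO(-)^\simeq\to\Fun(\col\cO,-)^\simeq\bigr) \]
that are natural in $\cV$.

By Corollary \ref{cor:corep} and (Z3), the arrow on the right is corepresented by the marked algebra $F(\col\cO)\to\PShO(\cO)$. On corepresentable functors, restriction along $\cK_\cW\to\cK_\cV$ is extension of scalars. The Yoneda lemma thus gives a functor
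\[ R:\Opd(\cV)\to\vOp(\cV) \]
over $\cS$, natural in $\cV$.
\end{constr}

\begin{defin}
An algebra $B\in\Alg_\cP(\cM)$ is \emph{tautological} if its structure maps induce equivalences $\cP(\uy;z)\to\iHom_\cM(B(\uy),B(z))$ for all $\uy$ and $z$.
\end{defin}

\begin{lemma}\label{lem:taut}
Let $\cM\in\cK_\cV$.
\begin{enumerate}[(1)]
\item Every functor $B:Y\to\cM$ from a space underlies a tautological algebra over some $\End(B)\in\Opd_Y(\cV)$.
\item If $B\in\Alg_\cP(\cM)$ is tautological and $\cO\in\Opd(\cV)$, then restricting $B$ gives an equivalence
\[ \Map(\cO,\cP)\to\Map(\col\cO,\col\cP)\times_{\Map(\col\cO,\cM^\simeq)}\Alg_\cO(\cM)^\simeq. \]
\item The universal $\cP$-algebra in $\PShO(\cP)$ is tautological.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:action}, the functor $B\odot-:\Coll_Y(\cV)\to\Fun(Y,\cM)$ has a right adjoint, which sends $B'$ to $(\uy;z)\mapsto\iHom_\cM(B(\uy),B'(z))$. So $B$ has an endomorphism object, and an action $B\odot\cP\to B$ exhibits $\cP$ as this object exactly when it is tautological. By \cite[Cor.~4.7.1.40--42]{HA}, an endomorphism object is an algebra acting on $B$, and maps of algebras into it are the same as module structures on $B$. This proves (1), and it proves (2) on the fibers over the identity of $Y=\col\cP$.

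For the fibers over a general map $f:X\to Y$, note that maps $\cO\to\cP$ over $f$ are maps $\cO\to f^*\cP$ over $\id_X$. By (H2), the structure maps of the $f^*\cP$-algebra $f^*B$ are among those of $B$. So $f^*B$ is tautological, and the previous case applies.

For (3), let $T=GL$ be the monad of $\cP$. For $v\in\cV$ we have
\[ \Map\bigl(L\iota(\uy)\otimes v,L\iota(z)\bigr)\simeq\Map\bigl(\iota(\uy)\otimes v,T\iota(z)\bigr)\simeq\Map_\cV\bigl(v,\cP(\uy;z)\bigr). \]
The second equivalence is induced by the coprojection $\iota(\uy)\otimes\cP(\uy;z)\to(\iota\odot\cP)(z)=T\iota(z)$, by the computation in Theorem \ref{thm:monoidal}. The identity of $\cP(\uy;z)$ therefore corresponds to $L$ of this coprojection, followed by the counit $LT\iota(z)\to L\iota(z)$. By (H3) and (Z2), this composite is the structure map.
\end{proof}

\begin{theorem}\label{thm:main}
The functor $R:\Opd(\cV)\to\vOp(\cV)$ is an equivalence for every $\cV\in\cK$.
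\end{theorem}
\begin{proof}
It is essentially surjective by Corollary \ref{cor:corep} and (Z3). By \eqref{eq:maps} and the construction of $R$,
\[ \Map(R\cO,R\cP)\simeq\Map(\col\cO,\col\cP)\times_{\Map(\col\cO,\PShO(\cP)^\simeq)}\Alg_\cO(\PShO(\cP))^\simeq, \]
and the map from $\Map(\cO,\cP)$ is given by restricting the universal $\cP$-algebra. It is an equivalence by parts (2) and (3) of Lemma \ref{lem:taut}.
\end{proof}

By Lemma \ref{lem:taut}(3), $R$ also preserves objects of operations.

\begin{cor}\label{cor:univalent}
An operad $\cO$ is complete if and only if $R\cO$ is univalent. Hence $R$ induces an equivalence $\cOpd(\cV)\simeq\Op(\cV)$, natural in $\cV$.
\end{cor}
\begin{proof}
As an equivalence over $\cS$, the functor $R$ preserves cartesian morphisms and the object corepresenting $\col$. By \eqref{eq:maps}, that object of $\vOp(\cV)$ is $(*\to F{*})$, and the morphism in (Z4) is cartesian. So $R$ sends the morphism of (C3) to that of (Z4), and identifies the two localizations.
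\end{proof}

\begin{rem}
Presentability can be dropped. For a small symmetric monoidal category $\cW$, one defines $\vOp(\cW)$ as the full subcategory of $\vOp(\PSh\cW)$ where all objects of operations lie in $\cW$ \cite[\S1.4]{Zet}. Since $\cW^\otimes$ is full in $(\PSh\cW)^\otimes$, the same condition cuts out $\Opd(\cW)$ in $\Opd(\PSh\cW)$. Thus $R$ restricts to an equivalence $\Opd(\cW)\simeq\vOp(\cW)$.
\end{rem}

We also get a form of the classification that does not assume a corepresenting category to be given.

\begin{cor}
The assignment $\cO\mapsto(\Alg_\cO(-)\to U_X)$ is a fully faithful functor $\Opd_X(\cV)^\op\to\Fun(\cK_\cV,\lCat)_{/U_X}$. A transformation $G:\cA\to U_X$ lies in its image if and only if each $G_\cM$ is monadic and the left adjoints commute with all morphisms of $\cK_\cV$, in the sense that the Beck--Chevalley maps are invertible.
\end{cor}
\begin{proof}
Full faithfulness follows from Theorem \ref{thm:main} and Corollary \ref{cor:yoneda}. The conditions are necessary since free algebras are given by $A\odot\cO$. Conversely, they imply that $G$ has a left adjoint $L$ in the $2$-category $\Fun(\cK_\cV,\IlCat)$ \cite[\S4]{HauLax}. The monad $GL$ is then an algebra in $\cE_X(\cV)$, and so comes from an operad $\cO$ by Theorem \ref{thm:monoidal}. Its action on $G$ lifts $G$ to a transformation $\cA\to\Alg_\cO(-)$. At each $\cM$ this is the comparison functor of $G_\cM$, which is an equivalence.
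\end{proof}

\section{Algebras and the \texorpdfstring{$2$}{2}-category of operads}\label{sec:algebras}

In this section we compute the algebras over $\cO\otimes[n]$. The functors $\Alg_\cO(-)\simeq\FunV(\PShO(\cO),-)$ are \emph{powered} in the sense of Definition \ref{def:powered}, for the powering $\cM\mapsto\cM^{[n]}$. By Proposition \ref{prop:core}, maps between them are determined on cores. In particular, their functoriality in $\cO$ through $\PShO$ agrees with the one given by restriction of algebras.

\begin{lemma}[{cf.\ \cite[Cor.~4.24]{Zet}}]\label{lem:colim}
The functor $\cO\mapsto\Alg_\cO(\cM)$ sends small colimits to limits.
\end{lemma}
\begin{proof}
Replacing $\cM$ by $\cM^{[m]}$, it suffices to treat cores. Let $\cO=\colim_i\cO_i$ and $Y=\col\cO=\colim_i\col\cO_i$. We compare the two sides over a point $B$ of $\Map(Y,\cM^\simeq)\simeq\lim_i\Map(\col\cO_i,\cM^\simeq)$. By Lemma \ref{lem:taut}, the map on fibers is the map between the fibers of
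\[ \Map(\cO,\End(B))\to\Map(Y,Y)\quad\text{and}\quad\lim_i\Map(\cO_i,\End(B))\to\lim_i\Map(\col\cO_i,Y) \]
over the identity. This is an equivalence.
\end{proof}

\begin{lemma}\label{lem:corolla}
For $C=C_k(v)$ there is an equivalence
\[ \Alg_{C\otimes[1]}(\cM)\simeq\Fun([1],\Alg_C(\cM)) \]
over $\Alg_C(\cM)\times\Alg_C(\cM)$. It takes algebras restricted along $C\otimes[1]\to C$ to invertible arrows.
\end{lemma}
\begin{proof}
All functors of $\cM$ in the statement are powered. By Proposition \ref{prop:core}, it suffices to construct the equivalence on cores, naturally in $\cM$.

By (C1) and Lemma \ref{lem:taut}, passing to the structure map of the generating operation identifies $\Alg_C(\cM)^\simeq$ with the space of objects $m_0,\dots,m_k$ together with a map
\begin{equation}\label{eq:corolla}
\mu:m_1\otimes\dots\otimes m_k\otimes v\to m_0.
\end{equation}

Let $e\in\DF^\cV$ be the labelled corolla generating $C$, viewed as a representable presheaf. It lies over $[1]$, so $e\times p^*\Delta^1\simeq e\times_{p^*\Delta^1}p^*(\Delta^1\times\Delta^1)$. The square $\Delta^1\times\Delta^1$ is the union of two triangles along the diagonal, and its first projection restricts on them to the degeneracies $\sigma_0,\sigma_1:[2]\to[1]$. Since $p$ is a cartesian fibration, $e\times_{p^*\Delta^1}p^*\Delta^2$ is represented by $\sigma_i^*e$ for the $i$th triangle. Therefore
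\[ C\otimes[1]\simeq\langle\sigma_0^*e\rangle\sqcup_C\langle\sigma_1^*e\rangle. \]
The tree $\sigma_0^*e$ is $e$ with a unary vertex labelled $1_\cV$ attached to each leaf, and $\sigma_1^*e$ is $e$ with such a vertex attached to the root. The pushout is along the inner faces, which select the composite of all vertices. The two vertices of $[1]$ give the inclusions of $e$ into $\sigma_1^*e$ and into $\sigma_0^*e$.

We apply Lemma \ref{lem:colim} to this pushout and to the decomposition of each tree into corollas. By associativity of the action, the structure map of a composite operation is the composite of the structure maps. Hence $\Alg_{C\otimes[1]}(\cM)^\simeq$ is naturally the space of the following data: two instances $(m_i,\mu)$ and $(m_i',\mu')$ of \eqref{eq:corolla}, maps $g_i:m_i\to m_i'$ for $0\le i\le k$, and a homotopy
\[ g_0\circ\mu\simeq\mu'\circ(g_1\otimes\dots\otimes g_k\otimes v). \]
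This is the data \eqref{eq:corolla} in $\cM^{[1]}$, that is, a point of $\Alg_C(\cM^{[1]})^\simeq\simeq\Map([1],\Alg_C(\cM))$.

Finally, $C\otimes[1]\to C$ sends the added unary vertices to identities. For an algebra restricted along this map all $g_i$ are invertible, and the forgetful functor on $C$-algebras is conservative.
\end{proof}

\begin{theorem}\label{thm:tensor}
There is an equivalence $\Alg_{\cO\otimes[n]}(\cM)\simeq\Fun([n],\Alg_\cO(\cM))$, natural in $\cO\in\Opd(\cV)$, $[n]\in\Delta$ and $\cM\in\cK_\cV$, which is the identity for $n=0$.
\end{theorem}
\begin{proof}
Consider the bisimplicial space
\[ W(\cO,\cM)_{m,n}:=\Map\bigl([m],\Alg_{\cO\otimes[n]}(\cM)\bigr). \]
We claim that it lies in the image of the fully faithful right adjoint $\Sq$ of Proposition \ref{prop:sq}. This image is closed under limits, and $W(-,\cM)$ sends colimits to limits by (C2) and Lemma \ref{lem:colim}. So we may assume that $\cO$ is a corolla. The simplicial category $\Alg_{\cO\otimes[\bullet]}(\cM)$ satisfies the Segal condition, again by (C2) and Lemma \ref{lem:colim}. Lemma \ref{lem:corolla} verifies the remaining hypothesis of Lemma \ref{lem:recognition}, which proves the claim.

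Since $\Sq$ is fully faithful, we get $W\simeq\Sq\circ D$ for a functor $D$ of the pair $(\cO,\cM)$. Restricting to $n=0$ identifies $D(\cO,\cM)$ with $\Alg_\cO(\cM)$. Thus $W(\cO,\cM)_{m,n}\simeq\Map([m]\times[n],\Alg_\cO(\cM))$, naturally in all variables.
\end{proof}

Haugseng constructs a large operad $\overline\cV$ with a natural equivalence $\Map(\cO,\overline\cV)\simeq\Alg_\cO(\cV)^\simeq$ \cite[Thm.~5.12]{HauAlg}. Applying it to $\cO\otimes[n]$ gives the following.

\begin{cor}\label{cor:self}
The simplicial space $\Map(\cO\otimes[\bullet],\overline\cV)$ is naturally equivalent to the nerve of $\Alg_\cO(\cV)$.
\end{cor}

\begin{defin}
We make $\Op(\cV)$ into a $2$-category as follows. Pull back $\bK_\cV$ along the map of spaces of objects $\Op(\cV)^\simeq\to\cK_\cV^\simeq$. Then take as hom-category from $(X\to\cM)$ to $(Y\to\cN)$ the full subcategory of $\FunV(\cM,\cN)$ on the functors that send the image of $X$ into the image of $Y$. By \eqref{eq:maps} and univalence, the underlying category is $\Op(\cV)$.
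\end{defin}

\begin{theorem}\label{thm:twocat}
The equivalence $R:\cOpd(\cV)\to\Op(\cV)$ extends to an equivalence of $2$-categories.
\end{theorem}
\begin{proof}
Let $\cP$ be complete. By Theorem \ref{thm:main}, Corollary \ref{cor:univalent} and \eqref{eq:maps}, the space $\Map(\cO\otimes[n],\cP)$ is the union of those components of
\[ \Alg_{\cO\otimes[n]}(\PShO(\cP))^\simeq\simeq\Map\bigl([n],\FunV(\PShO(\cO),\PShO(\cP))\bigr) \]
on which every color is sent to a marked object. The displayed equivalence is Theorem \ref{thm:tensor}. Since $\col(\cO\otimes[n])\simeq\col\cO\times\{0,\dots,n\}$, the condition says that each of the $n+1$ functors preserves marked objects. So $R$ identifies the hom-categories of the two $2$-categories, as functors $\cOpd(\cV)^\op\times\cOpd(\cV)\to\lCat$.

By (C3), the first $2$-category has cotensors, and its corepresentable functors are powered for them. Hence so are those of the second. By Corollary \ref{cor:yoneda}, the opposites of both embed fully faithfully into the $2$-category $\Fun(\cOpd(\cV),\IlCat)$. We have just shown that these embeddings agree on underlying categories. They therefore have the same image, and the resulting equivalence extends $R$.
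\end{proof}

\section{Uniqueness}\label{sec:unique}

By Section \ref{sec:comparison}, Theorem \ref{intro:unique} amounts to showing that the functors $\Opd(-)$ and $\Op(-)$ on $\cK$ have contractible spaces of automorphisms. We reduce this to a statement about ordinary operads.

\begin{reminder}
The colors of $\rQ_S$ are the \emph{profiles} $(s_1,\dots,s_n;s_0)$ with entries in $S$. An operation $(c_1,\dots,c_k)\to c$ is an isomorphism class of rooted trees with $S$-colored edges, equipped with orderings of the $k$ vertices, of the inputs of each vertex, and of the leaves. The $i$th vertex is required to have profile $c_i$, and the whole tree to have profile $c$. Composition substitutes trees into vertices. The unary operations permute the inputs of a profile, so they are invertible. We write $\rQ_\bullet$ for the resulting functor from finite sets to Lurie's operads.
\end{reminder}

\begin{lemma}\label{lem:reduce}
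There is an equivalence $\Aut(\Opd(-))\simeq\Aut(\rQ_\bullet)$.
\end{lemma}
\begin{proof}
\emph{Colors.} The terminal object of $\cK$ is the zero category $*$, and $\Opd(\cV)\to\Opd(*)\simeq\cS$ is the functor $\col$. As $\Aut(\cS)$ is contractible, $\Aut(\Opd(-))$ is the space of automorphisms over the constant functor at $\cS$. These preserve cartesian morphisms, as does change of enrichment. By straightening, $\Aut(\Opd(-))\simeq\Aut(H)$ for the functor
\[ H:\cS^\op\times\cK\to\lCat,\qquad H(X,\cV)=\Opd_X(\cV). \]

\emph{Finite sets.} The functors $X\mapsto X^{E(I)}$ preserve sifted colimits, and unstraightening preserves colimits since it is a coend \cite[\S7]{GHN}. So $X\mapsto\Delta^\op_{\mathbb F,X}$ preserves sifted colimits. Every inert map in such a colimit comes from one of the terms, and hence $H(-,\cV)$ sends sifted colimits to limits. A space $X$ is the sifted colimit of the finite sets over it. Thus $H$ is right Kan extended from $\Fin^\op\times\cK$, and has the same automorphisms as its restriction.

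\emph{Corepresentability.} By (C4), this restriction is $(S,\cV)\mapsto\Alg_{\rQ_S}(\cV)$. It is powered for $(S,\cV)^{[n]}:=(S,\cV^{[n]})$, and its core is corepresented in $\cV$ by $\PSh\Env\rQ_S$, where $\Env$ is the symmetric monoidal envelope. By Proposition \ref{prop:core} and the Yoneda lemma, $\Aut(H)$ is the space of automorphisms of $\PSh\Env\rQ_\bullet:\Fin\to\cK$.

\emph{Generators.} By the universal properties of $\PSh$ and $\Env$, it remains to show that every automorphism of $\PSh\Env\rQ_S$ in $\cK$ preserves the full suboperad $\rQ_S$.

We first check that the ordinary category $\Env\rQ_S$ is idempotent complete. An idempotent $e$ on a list $c=(c_1,\dots,c_n)$ of colors covers an idempotent of $\{1,\dots,n\}$, with image $J$ say. Its components outside $J$ are nullary operations. So $e=ir$, where $r:c\to c|_J$ consists of the components in $J$, and $i:c|_J\to c$ consists of identities and these nullary operations. The map $ri$ covers the identity of $J$, so it is invertible. From $e^2=e$ we get $(ri)^3=(ri)^2$. Hence $ri=\id$, and $e$ splits.

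By \cite[Prop.~5.1.6.8]{HTT}, the representable presheaves are therefore exactly the objects whose corepresented functor preserves colimits. So every automorphism preserves $\Env\rQ_S$. The isomorphism classes of $\Env\rQ_S$ form the free commutative monoid on those of $\rQ_S$, and an automorphism of a free commutative monoid permutes its generators.
\end{proof}

\begin{lemma}\label{lem:rigid}
The space $\Aut(\rQ_\bullet)$ is contractible.
\end{lemma}
\begin{proof}
Since the $\rQ_S$ are ordinary operads, this space is the groupoid of pseudonatural equivalences and invertible modifications. Let $\beta$ be such an equivalence. Write $c_n$ for the generic profile $(1,\dots,n;0)$ over $\{0,\dots,n\}$. It has no nontrivial automorphisms, and every profile is $f_*c_n$ for a unique $n$ and a unique map $f$.

We first show that $\beta(c_n)\cong c_n$. On isomorphism classes of colors, $\beta$ is a natural automorphism of $S\mapsto\coprod_n(S^n/\Sigma_n)\times S$. By naturality for $S\to *$ it permutes the summands. For $|S|=2$ these have the distinct cardinalities $2(n+1)$, so each is preserved. The class of $c_n$ does not come from a proper subset of $\{0,\dots,n\}$, and it is fixed by all permutations of $\{1,\dots,n\}$. The same then holds for $\beta(c_n)$. So its entries are distinct, and its output is $0$ unless possibly $n=1$.

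In the remaining case $\beta$ would exchange $(a;b)$ and $(b;a)$ for all $a,b$, while fixing nullary profiles. This is impossible. For $a\ne b$ there is an operation $((\,;a),(a;b))\to(\,;b)$, but none $((\,;a),(b;a))\to(\,;b)$, since no vertex of such a tree has output $b$.

The isomorphism $\beta(c_n)\cong c_n$ is unique. By pseudonaturality it induces isomorphisms $\beta(c)\cong c$ for all profiles $c=f_*c_n$, compatible with all maps of finite sets. Conjugating by them, we may assume that $\beta$ is the identity on colors and is strictly natural.

Every operation is the image of a generic one, given by a tree $\tau$ colored by its own set of edges. This is the only operation with its source and target. Indeed, in any other tree $\tau'$ with these profiles, each edge is either the root or an input of a unique vertex. So the coloring $E(\tau')\to E(\tau)$ is a bijection, and the profiles force it to be an isomorphism of ordered trees. Hence $\beta$ fixes the generic operations, and by naturality all operations.

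Finally, a modification of the identity is determined by its components at the $c_n$, which are trivial.
\end{proof}

\begin{theorem}\label{thm:unique}
The space of equivalences $\Opd(-)\simeq\vOp(-)$ in $\Fun(\cK,\lCat)$ is contractible.
\end{theorem}
\begin{proof}
It is nonempty by Theorem \ref{thm:main}, so it is equivalent to $\Aut(\Opd(-))$. Now apply Lemmas \ref{lem:reduce} and \ref{lem:rigid}.
\end{proof}

Change of enrichment for univalent operads is extension of scalars followed by $u$. With this functoriality, $u:\vOp(-)\to\Op(-)$ is a natural transformation.

\begin{theorem}\label{thm:uniquecpl}
The space of equivalences $\cOpd(-)\simeq\Op(-)$ in $\Fun(\cK,\lCat)$ is contractible.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:univalent}, we must show that $\Gamma:=\Aut(\Op(-))$ is contractible. Let $j:\cS\to\Op(\cV)$ be the left adjoint of $\col$, given by $X\mapsto u(X\to FX)$. It is natural in $\cV$.

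Since $\cS$ is initial in $\cK$, transformations from the constant functor at $\cS$ to $\Op(-)$ are just functors $\cS\to\Op(\cS)$. Here $j$ is the colimit-preserving functor whose value at the point is the trivial operad $\eta$. Recall that $\Op(\cS)$ is Lurie's category of operads \cite[Cor.~5.16]{Zet}. In it $\eta$ is subterminal, and it maps to every non-initial object. So it is the least non-initial subterminal object. It is therefore preserved by every automorphism, and has no nontrivial automorphisms itself. The component of $j$ in the space of transformations is thus contractible and $\Gamma$-invariant. It follows that $\Gamma$ is also the space of automorphisms of $\Op(-)$ under $j$.

Consequently $\Gamma$ acts on the comma categories $j\downarrow\Op(\cV)$, naturally in $\cV$ and compatibly with the projection to $\Op(\cV)$. By (Z4), $\vOp(\cV)$ is naturally the full subcategory on those $jX\to\cP$ for which $X\to\Map(j{*},\cP)$ is $\pi_0$-surjective, and the projection restricts to $u$. This subcategory is $\Gamma$-invariant. Hence $\Gamma$ is a retract of the space $\Aut(u)$ of automorphisms of the arrow $u$.

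The transformation $u$ is pointwise a localization, so it is an epimorphism in $\Fun(\cK,\lCat)$. Therefore $\Aut(u)\to\Aut(\vOp(-))$ is a monomorphism. Its target is contractible by Theorem \ref{thm:unique}, and so are $\Aut(u)$ and $\Gamma$.
\end{proof}

\begin{warning}
Naturality in $\cV$ cannot be omitted. For instance, exchanging the factors of $\cV=\cS\times\cS$ induces a nontrivial automorphism of $\Opd(\cV)$ and of $\Op(\cV)$.
\end{warning}

\appendix

\section{Squares and the Yoneda lemma}\label{sec:appendix}

This appendix shows that a functor preserving cotensors is determined by its core, and deduces the Yoneda lemma used above. Categories and spaces are allowed to be large.

\subsection{The squares functor}

For a category $\cC$, let $\Sq(\cC)$ be the bisimplicial space $([m],[n])\mapsto\Map([m]\times[n],\cC)$. Its restrictions to $m=0$ and to $n=0$ are both the Rezk nerve $N\cC$.

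\begin{prop}[{cf.\ \cite{Abe,Lou}}]\label{prop:sq}
The functor $\Sq$ is a fully faithful right adjoint.
\end{prop}
\begin{proof}
The nerve is fully faithful, and its left adjoint $\ell$ preserves finite products \cite{Rez}. A left adjoint of $\Sq$ is given by restricting to the diagonal and applying $\ell$. Put $Z_n:=\Map([n]\times[n],\cC)$. The counit is $\ell(\epsilon)$, where $\epsilon:Z\to N\cC$ restricts along the diagonals $[n]\to[n]\times[n]$. The first projections induce a section $\sigma$ of $\epsilon$, and $\sigma\epsilon$ is induced by $(i,j)\mapsto(i,i)$.

For $\phi:[n]\to[1]$, define monotone endomorphisms $h_\phi$ and $k_\phi$ of $[n]\times[n]$ by
\[ h_\phi(i,j)=\begin{cases}(i,j)&\phi(i)=0\\(i,\max(i,j))&\phi(i)=1,\end{cases}\qquad
k_\phi(i,j)=\begin{cases}(i,i)&\phi(i)=0\\(i,\max(i,j))&\phi(i)=1.\end{cases} \]
They are natural in $([n],\phi)\in\Delta_{/[1]}$, so they define maps $Z\times\Delta^1\to Z$. These are homotopies from $\id$ and from $\sigma\epsilon$ to a common endomorphism of $Z$. Both send each vertex of $Z$ to a degenerate edge. Every object of $\ell Z$ comes from a vertex, so applying $\ell$ turns them into natural equivalences. Hence $\ell(\sigma)\ell(\epsilon)\simeq\id$, and the counit is invertible.
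\end{proof}

\begin{lemma}\label{lem:recognition}
Let $\bW:\Delta^\op\to\lCat$ satisfy the Segal condition, and put $\cC:=\bW_0$. Suppose there is an equivalence $\lambda:\bW_1\to\Fun([1],\cC)$ over $\cC\times\cC$ that takes degenerate objects to invertible arrows. Then $\bW\simeq\Fun([\bullet],\cC)$. In particular, the bisimplicial space $\Map([m],\bW_n)$ is equivalent to $\Sq(\cC)$.
\end{lemma}
\begin{proof}
Write $e_0,\dots,e_n:\bW_n\to\cC$ for the vertex functors and $s:\cC\to\bW_n$ for the degeneracy. Regard $\lambda$ as a transformation $e_0\to e_1$. After composing it with $(\lambda s)^{-1}e_1$, we may assume that $\lambda s$ is the identity. The Segal condition then gives, for each $n$ separately, an equivalence $\bW_n\simeq\Fun([n],\cC)$ under which the $e_i$ are the evaluations and $s$ is the diagonal. We have to make these natural in $[n]$.

For $i\le j$, precomposition with $s$ is an equivalence
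\[ \Map_{\Fun(\bW_n,\cC)}(e_i,e_j)\to\Map_{\Fun(\cC,\cC)}(\id,\id). \]
Indeed, restriction of diagrams from $[n]$ to $\{i,\dots,n\}$ has a fully faithful right adjoint. So precomposition with this restriction is fully faithful, and we may assume $i=0$. In that case $s\dashv e_0$ with invertible unit, and the claim follows from the induced adjunction $e_0^*\dashv s^*$.

Let $\cF^n$ be the fiber of $s^*:\Fun(\bW_n,\cC)\to\Fun(\cC,\cC)$ over the identity. This is a cosimplicial category with $\cF^0\simeq *$, and we have shown that $\Map_{\cF^n}(e_i,e_j)\simeq *$ for $i\le j$. The space of cosimplicial functors $[\bullet]\to\cF^\bullet$ with $i\mapsto e_i$ is a limit, indexed by the maps $\theta:[m]\to[n]$ in the twisted arrow category of $\Delta$, of the spaces
\[ \prod_{i=1}^m\Map_{\cF^n}(e_{\theta(i-1)},e_{\theta(i)}). \]
It is therefore contractible. Its point transposes to a simplicial functor $\bW\to\Fun([\bullet],\cC)$, which is the identity in degree $0$ and $\lambda$ in degree $1$. By the Segal condition it is an equivalence.
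\end{proof}

\subsection{Powered functors}

\begin{defin}\label{def:powered}
A \emph{powering} of a category $\cA$ is a functor $\Delta^\op\times\cA\to\cA$, written $([n],a)\mapsto a^{[n]}$, with a natural identification $a^{[0]}\simeq a$. A functor $U:\cA\to\lCat$ is \emph{powered} if there exists an equivalence $U(a^{[n]})\simeq\Fun([n],U(a))$, natural in both variables, that is the identity for $n=0$.
\end{defin}

If $\cA$ underlies a $2$-category $\bA$ with cotensors, then these define a powering for which all functors $\bA(a,-)$ are powered. Finite products of powered functors are powered, and so is $\Fun([k],U(-))$ if $U$ is.

\begin{prop}\label{prop:core}
If $U,U':\cA\to\lCat$ are powered, then passing to cores is an equivalence
\[ c:\Map(U,U')\to\Map(U^\simeq,U'^\simeq). \]
\end{prop}
\begin{proof}
Choose equivalences as in Definition \ref{def:powered}. They identify $NU(a)_n$ with $U(a^{[n]})^\simeq$, and likewise for $U'$. Evaluating a transformation of cores at the objects $a^{[n]}$ therefore defines a map
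\[ d:\Map(U^\simeq,U'^\simeq)\to\Map(NU,NU')\simeq\Map(U,U') \]
with $cd\simeq\id$. In the same way $\Sq(U(a))_{m,n}\simeq\Map([m],U(a^{[n]}))$. Evaluating a transformation $U\to U'$ at the objects $a^{[n]}$ thus defines a map
\[ t:\Map(U,U')\to\Map(\Sq U,\Sq U'). \]
Let $r_1,r_2:\Map(\Sq U,\Sq U')\to\Map(U,U')$ be the restrictions to $n=0$ and to $m=0$. By construction, $r_1t\simeq\id$ and $r_2t\simeq dc$.

Both $r_1$ and $r_2$ are left inverses of the map $\Map(U,U')\to\Map(\Sq U,\Sq U')$ induced by the functor $\Sq$. That map is an equivalence by Proposition \ref{prop:sq}. Hence $r_1\simeq r_2$, and so $dc\simeq\id$.
\end{proof}

\begin{cor}\label{cor:yoneda}
Let $\bA$ be a $2$-category whose underlying category $\cA$ has a powering for which all functors $h^a:=\bA(a,-):\cA\to\lCat$ are powered. Then for every powered $U$, evaluation at $\id_a$ is an equivalence
\[ \Nat(h^a,U)\to U(a). \]
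In particular, the $2$-functor $h:\bA^\op\to\Fun(\cA,\IlCat)$ is fully faithful.
\end{cor}
\begin{proof}
The core of $h^a$ is $\Map_\cA(a,-)$. By Proposition \ref{prop:core} and the ordinary Yoneda lemma, for every $k$ we have
\[ \Map([k],\Nat(h^a,U))\simeq\Map\bigl(h^a,\Fun([k],U)\bigr)\simeq\Map\bigl(\Map_\cA(a,-),\Fun([k],U)^\simeq\bigr)\simeq\Map([k],U(a)), \]
and the composite is evaluation at $\id_a$. For $U=h^b$, this evaluation is a left inverse of $h:\bA(b,a)\to\Nat(h^a,h^b)$, which is therefore an equivalence.
\end{proof}

\begin{thebibliography}{GHN17}

\bibitem[Abe23]{Abe} F.~Abell\'an, \emph{Comparing lax functors of $(\infty,2)$-categories}, arXiv:2311.12746.

\bibitem[AGG15]{AGG} D.~Ara, M.~Groth and J.~J.~Guti\'errez, \emph{On autoequivalences of the $(\infty,1)$-category of $\infty$-operads}, Math. Z. \textbf{281} (2015).

\bibitem[Ara26]{Ara} K.~Arakawa, \emph{On the equivalence of Brantner's and Chu--Haugseng's approaches to enriched $\infty$-operads}, arXiv:2603.23019.

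\bibitem[BD98]{BD} J.~Baez and J.~Dolan, \emph{Higher-dimensional algebra III: $n$-categories and the algebra of opetopes}, Adv. Math. \textbf{135} (1998).

\bibitem[Bar18]{Bar} C.~Barwick, \emph{From operator categories to higher operads}, Geom. Topol. \textbf{22} (2018).

\bibitem[BB26]{BB} M.~Blans and T.~Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

\bibitem[Bra17]{Bra} L.~Brantner, \emph{The Lubin--Tate theory of spectral Lie algebras}, PhD thesis, Harvard University, 2017.

\bibitem[CH20]{CH} H.~Chu and R.~Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. \textbf{361} (2020); arXiv:1707.08049.

\bibitem[GHK22]{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-operads as analytic monads}, Int. Math. Res. Not. (2022); arXiv:1712.06469.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

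\bibitem[Hau19]{HauAlg} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv:1909.10042.

\bibitem[Hau21]{HauLax} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, High. Struct. \textbf{5} (2021).

\bibitem[Hau22]{HauSeq} R.~Haugseng, \emph{$\infty$-operads via symmetric sequences}, Math. Z. \textbf{301} (2022); arXiv:1708.09632.

\bibitem[Hau26]{HauNew} R.~Haugseng, \emph{On closed symmetric monoidal enriched $\infty$-categories}, arXiv:2611.01916.

\bibitem[Hin20]{Hin} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).

\bibitem[Len25]{Len} T.~Lenz, \emph{Revisiting $(\infty,2)$-naturality of the Yoneda embedding}, arXiv:2508.11526.

\bibitem[Lou25]{Lou} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

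\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Rez01]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Zet26]{Zet} M.~Zetto, \emph{Enriched $\infty$-operads as marked algebras}, arXiv:2607.06676.

\end{thebibliography}

\end{document}
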